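\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title[On Deligne's conjecture for orthogonal Shimura varieties]{On Deligne's conjecture for the motives attached to odd orthogonal Shimura varieties and Siegel-Jacobi modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deligne's conjecture, Shimura varieties, Siegel-Jacobi modular forms, Eisenstein series, periods}
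\subjclass[2020]{11F67, 11G18 (primary), 11F50, 11F70 (secondary)}
\maketitle

We express the quadratic periods of the cohomology of odd orthogonal Shimura varieties over $\Q$ by critical $L$-values, in every dimension and for sufficiently regular weight. We deduce Deligne's conjecture with the geometric periods, up to algebraic factors, for the standard $L$-function over imaginary quadratic fields and for the tensor product of two such motives.

\tableofcontents

\section{Introduction}

Algebraicity theorems for standard $L$-functions usually compare a critical value with a Petersson norm. Bouganis and Marzec \cite{BM} obtained a theorem of this kind for Siegel-Jacobi modular forms. They ask which motive lies behind their $L$-function, and they point out that even for Shimura varieties the hard step towards Deligne's conjecture \cite{De} is to identify the automorphic period with the motivic one. This step is the subject of the present paper.

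Consider a cuspidal Siegel-Jacobi eigenform over $\Q$ of degree $n$ whose index has odd size $l$. Classical Jacobi forms are the case $l=1$. The theta decomposition leads to the metaplectic group. By Gan and Ichino \cite{GI}, the standard $L$-function then agrees, apart from finitely many factors, with that of a representation $\Sigma$ of $\GL_{2n}(\A)$ of symplectic type. The natural place to look for the motive is therefore a Shimura variety of $\SO(2n-1,2)$.

Let $n\geq2$ and $p:=2n-1$. Let $V$ be any quadratic space over $\Q$ of signature $(p,2)$, and $X$ the Shimura variety of $G:=\SO(V)$. Let $\Pi$ be a cuspidal representation of $G(\A)$ whose transfer $\Sigma$ to $\GL_{2n}$ is cuspidal. Suppose that $\Pi_\infty$ is in the discrete series, with infinitesimal character $a_1>\dots>a_n>0$, where $a_i\in\frac12+\Z$. We call $\Pi$ \emph{sufficiently regular} if
\begin{equation}\label{reg}
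a_i-a_{i+1}\geq 2n+3\qquad(1\leq i\leq n,\ a_{n+1}:=0).
\end{equation}
The $\Pi_f$-part of the middle cohomology of $X$ is a motive $M=M(\Pi)$ of rank $2n$ and weight $p$. Here a motive means a system of realizations. Its $L$-function is expected to be $L(s-p/2,\Sigma)$. When $G$ is split at all finite places, this is known at almost all primes by work of Zhu \cite{Zhu}; our proofs do not use it.

A Siegel-Jacobi form of weight $(k_1,\dots,k_n)$ has $a_i=k_i-l/2-i$. If these numbers are positive and $\Sigma$ is cuspidal, the multiplicity formula \cite{Is} provides a corresponding $\Pi$ when $n\equiv1,2\pmod 4$. It does so for every $n$ when $\Sigma$ is square integrable at some prime.

\medskip
\noindent\textbf{Deligne's conjecture:} Write $c^\pm$ for Deligne's periods, formed from the Betti and de Rham realizations. Our first result concerns the standard $L$-function.

\begin{thm}\label{A}
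Let $\Pi$ be sufficiently regular. Let $K$ be an imaginary quadratic field such that the base change $\Sigma_K$ is cuspidal, and $\chi$ a Hecke character of $K$ of finite order. Then for every integer $m$ which is critical for $M$, the central one included,
\[
L(m-p/2,\Sigma_K\otimes\chi)\in\Qb\cdot c^+(M(m))\,c^-(M(m)).
\]
\end{thm}

The right-hand side is Deligne's period for $M(m)$ over $K$. The second result is over $\Q$.

\begin{thm}\label{B}
Let $\Pi$ and $\Pi'$ be sufficiently regular, for spaces of signatures $(p,2)$ and $(p',2)$. Assume that $|a_i-a'_{i'}|\geq5$ for all $i,i'$. Then for every integer $m$ which is critical for $M\otimes M'$,
\[
L\bigl(m-\tfrac{p+p'}2,\Sigma\times\Sigma'\bigr)\in\Qb^\times\cdot c^+\bigl((M\otimes M')(m)\bigr).
\]
The same holds with $p'=1$ when $\Sigma'$ is a newform of trivial character and even weight $2a_1'+1\geq6$, and $M'$ is its motive twisted to have weight one.
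\end{thm}

For $n=2$ the theorems apply to $H^3$ of Siegel threefolds. They cover the spinor $L$-functions of eigenforms of general type, trivial character, any level, and weight $(k_1,k_2)$ with $k_2\geq9$ and $k_1-k_2\geq14$.

\medskip
\noindent\textbf{The period formula:} Let $Q_j$ be the Hodge norm of a de Rham rational class in $\mathrm{gr}_F^{p/2+a_j}M$. For $j>1$ this class lies in higher coherent cohomology. Write $\cN(f)$ for the Petersson norm of an elliptic newform $f$, normalized as in section \ref{notation}, and $\sim$ for equality up to $\Qb^\times$. Both theorems rest on the following formula.

\begin{thm}\label{C}
Let $\Pi$ be sufficiently regular and $1\leq j\leq n$. Let $f$ and $f'$ be any newforms of weights $2a_j-2n-2$ and $2a_j+2n+4$. Then
\[
Q_j\sim\frac{L(n+\frac32,\Sigma\times f)}{L(n+\frac32,\Sigma\times f')}\cdot\frac{\cN(f')^{\,n-j+1}}{\cN(f)^{\,n-j}}.
\]
In particular $Q_j$ depends only on $\Sigma$ and not on $V$, as the Tate conjecture predicts.
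\end{thm}

The idea that quadratic periods should be quotients of critical values is due to Harris \cite{Ha97}, who studied unitary groups. The closest earlier work is that of Grobner, Harris and Lin \cite{GHL}, who obtain unitary analogues of Theorems \ref{B} and \ref{C} from the Ichino-Ikeda formula. Besides regularity, they assume a conjecture on the non-vanishing of central values and the rationality of certain archimedean integrals. Januszewski \cite{Ja} has since computed these integrals, but the non-vanishing conjecture remains a hypothesis there. For $n=2$, critical values for $\mathrm{GSp}_4$ and $\mathrm{GSp}_4\times\GL_2$ were related to classes in coherent $H^2$ in \cite{LPSZ}.

Our method uses neither the Ichino-Ikeda formula nor central values. We embed $X$ as a divisor in a Shimura variety of $\SO(p+1,2)$ and restrict two Klingen-type Eisenstein classes to it, of degrees $j-1$ and $p-j+1$. We pair a rational cusp form with the first by the Petersson product and with the second by Serre duality. Only the first pairing involves $Q_j$. Both unfold to the \emph{same} Fourier coefficient, which therefore cancels in the quotient. The main work is to show that the two archimedean integrals are non-zero and have algebraic ratio.

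The global integral is that of Ginzburg, Piatetski-Shapiro and Rallis \cite{GPR}. Holomorphic Eisenstein series for the same parabolic were used by Furusawa and Morimoto \cite{FM} to treat definite orthogonal groups. Tensoring with finite-dimensional representations, as in section \ref{arch}, is a familiar tool for archimedean period relations; see \cite{LLS}. The comparisons between $L$-values in section \ref{GL} rely on the cross-ratio theorem of Chen \cite{Ch}. We use the endoscopic classification as in \cite{Ar,Is,Shin}, and our results inherit the reliance of those works on the twisted weighted fundamental lemma.

\medskip
\noindent\textbf{What is not done in this paper:}
\begin{enumerate}
\item We work up to $\Qb^\times$ and prove no reciprocity law.
\item Condition \eqref{reg} requires vector-valued forms. It excludes the scalar weights considered in \cite{BM}.
\item Theorem \ref{A} reaches the product $c^+c^-$, but not its two factors separately.
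\end{enumerate}

\noindent\textbf{Brief description of each section:} After fixing notation, we define the motives and their periods in section \ref{motives}. Section \ref{Eis} constructs the Eisenstein classes, and section \ref{arch} treats the archimedean integrals. The global identity is proved in section \ref{restr}. Section \ref{GL} compares twists by different newforms, and the last section contains the proofs of the three theorems.

\section{Notation}\label{notation}
\begin{itemize}
\item $\Qb\subset\C$. A vector or a cohomology class is \emph{algebraic} if it is defined over $\Qb$. Coefficients of motives are extended to $\Qb$.
\item Automorphic $L$-functions have centre $\frac12$ and carry no Gamma factors.
\item $D_b$ is the discrete series of $\GL_2(\R)$ of lowest weight $2b+1$. A representation of $\GL_N(\A)$ has \emph{parameters} $b_1,b_2,\dots$ if its archimedean component is induced from the $D_{b_i}$, together with a character of order at most two when $N$ is odd.
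\item A newform $f$ is identified with its unitary automorphic representation. If it has parameter $\kappa$, we put
\[
\cN(f):=\pi^{2\kappa}\int_{\Gamma\backslash\mathbb H}|f|^2y^{2\kappa-1}\,dx\,dy .
\]
By Shimura \cite{Sh76}, for a newform $g$ of smaller weight and critical $s\geq1$,
\begin{equation}\label{shimura}
L(s,f\times g)\sim\pi^{2s}\cN(f).
\end{equation}
\item $\Pi$ is always sufficiently regular.
\end{itemize}

\section{Orthogonal Shimura varieties and their periods}\label{motives}

In this section we recall the Hodge theory of $X$ and express Deligne's periods through the $Q_j$.

\subsection{Coherent cohomology}
Write $V=\Q e\oplus V_0\oplus\Q e^*$, where $e,e^*$ is a hyperbolic pair. Let $N\cong V_0$ be the unipotent radical of the stabilizer of $\Q e$. Put $q(y):=-(y,y)$, and let $\Omega$ be one of the two cones in $V_0(\R)$ on which $q>0$. A component of the symmetric domain is the tube of all $z=x+iy$ with $y\in\Omega$. The point $z$ corresponds to the line spanned by $e^*+z-\frac12(z,z)e$.

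Let $\mathcal L$ be the tautological line bundle. An integer $k$ and a representation $E$ of $\SO(V_0)$ give an automorphic bundle $\cE(k,E)$, namely $\mathcal L^k$ tensored with the bundle attached to $E$ and $\mathcal L^\perp/\mathcal L$. On the tube its sections are $E$-valued functions. Their squared norm is $q(y)^k|\cdot|_y^2$, where $|\cdot|_y$ is defined by the Cartan involution of $V_0$ at $y$. The canonical bundle is $\mathcal L^p$.

From now on we multiply both $z$ and the frame of $\mathcal L$ by $2\pi$. Fourier expansions are then series in $e^{-i(T,z)}$ with $T\in V_0(\Q)$, and the standard frames are algebraic at the cusp $e$ \cite{Ha86}.

By \cite{Ha90}, $\bar\partial$-closed forms of moderate growth define classes in the cohomology of the canonical extension of $\cE(k,E)$. Closed cusp forms define classes for the subcanonical extension. Serre duality is given by $(2\pi i)^{-p}\int_X$. We put
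\[
(\varphi,\varphi'):=(2\pi)^{-p}\int_X\langle\varphi,\varphi'\rangle\,q(y)^{-p}\,dx\,dy .
\]
Up to an algebraic factor, this is the Serre pairing of $\varphi$ with $\star\varphi'$, where $\star$ is the antilinear Hodge star.

For $1\leq j\leq n$ let $E_j$ be the representation of $\SO(V_0)$ whose infinitesimal character is $(a_i)_{i\neq j}$, and set $\cE_j:=\cE(a_j+p/2,E_j)$. An irreducible unitary representation with $\bar\partial$-cohomology in $\cE_j$ has infinitesimal character $(a_i)$. By \cite{SR} and \eqref{reg} it lies in the discrete series. By Schmid's theorem (see \cite{Ha90}) it is one particular member $\Pi_{\infty,j}$ of the packet, and its cohomology is a line in degree $j-1$. Each $\Pi_{\infty,j}\otimes\Pi_f$ occurs in the discrete spectrum exactly once \cite{Is}.

The cohomology of the canonical extension is computed by automorphic forms \cite{Su}. Since $\Sigma$ is cuspidal, no Eisenstein series has the Hecke eigenvalues of $\Pi$. Hence, using duality for the subcanonical extension, the harmonic forms of $\Pi_{\infty,j}\otimes\Pi_f$ span a direct summand of $H^{j-1}$ for both extensions. This summand is defined over $\Qb$ and is isomorphic to $\Pi_f$. For a non-zero algebraic $\varphi$ in it we define
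\[
Q_j:=(\varphi,\varphi).
\]
The invariant Hermitian form on $\Pi_f$ is unique up to a scalar, so $(\varphi',\varphi)\in\Qb\, Q_j$ for every algebraic $\varphi'$. Thus $Q_j$ is well defined up to $\sim$, and
\begin{equation}\label{star}
Q_j^{-1}\star\varphi\ \text{ is algebraic.}
\end{equation}

\subsection{Deligne's periods}
Let $\mathbb V$ be the local system of weight zero with infinitesimal character $(a_i)$, and $M:=\mathrm{Hom}_{G(\A_f)}(\Pi_f,H^p_!(X,\mathbb V))$. It has an alternating polarization $\langle\ ,\ \rangle$ with values in $\Q(-p)$, and Hodge types $(p/2\pm a_j,\,p/2\mp a_j)$. The dual BGG complex identifies $\mathrm{gr}_F^{p/2+a_j}M_{dR}$ with the $\Pi_f$-part of $H^{j-1}(X,\cE_j)$. This identification respects $\Qb$-structures and pairings \cite{Ha94}.

Let $\omega_{\pm j}$ be the vector of Hodge type $(p/2\pm a_j,\,p/2\mp a_j)$ which lifts an algebraic generator of the corresponding graded piece. Betti conjugation is the product of the real Frobenius $F_\infty$ and de Rham conjugation, and the latter preserves algebraic classes. Therefore $\langle\omega_j,F_\infty\omega_j\rangle\sim Q_j$. Since $\langle\omega_j,\omega_{-j}\rangle\sim1$ and $F_\infty^2=1$, we obtain
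\begin{equation}\label{Finf}
\langle\omega_{\pm j},F_\infty\omega_{\pm j}\rangle\sim Q_j^{\pm1},\qquad\langle\omega_i,F_\infty\omega_{i'}\rangle=0\quad(i\neq i').
\end{equation}
The next lemma is linear algebra of a well-known kind; compare \cite[\S1]{Ha97}.

\begin{lem}\label{periods}
\begin{enumerate}
\item For $s=m-p/2$ we have $c^+(M(m))\,c^-(M(m))\sim\pi^{2ns}Q_1\cdots Q_n$.
\item Suppose $M'$ has rank $2n'$ and no $a_i$ equals an $a'_{i'}$. For $s=m-(p+p')/2$,
\[
c^+\bigl((M\otimes M')(m)\bigr)\sim\pi^{2nn's}\prod_{a_i>a'_{i'}}Q_i\prod_{a_i<a'_{i'}}Q'_{i'},
\]
where both products are over pairs $(i,i')$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega^\pm:=\frac12(\omega\pm F_\infty\omega)$. In both cases the middle step of the Hodge filtration is maximal isotropic. So $c^\pm$ is the determinant of the pairing between an algebraic basis of that step and a rational basis of the $\pm$ Betti eigenspace. The algebraic basis may be replaced by its Hodge-homogeneous lift, since the change of basis is unipotent.

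In (1) the two eigenspaces are isotropic, and the Betti pairing on $M(m)$ takes values in $(2\pi i)^{2s}\Qb$. Hence
\[
c^+c^-\sim\pi^{2ns}\det\langle\omega_i^+,\omega_{i'}^-\rangle\sim\pi^{2ns}\det\langle\omega_i,F_\infty\omega_{i'}\rangle\qquad(1\leq i,i'\leq n),
\]
and \eqref{Finf} applies.

In (2) first take $s=0$. The pairing is then symmetric and non-degenerate on each eigenspace. Hence $(c^\pm)^2\sim\det\langle\omega,F_\infty\tilde\omega\rangle$, where $\omega,\tilde\omega$ run over a basis of the middle step. A pair with $a_i>a'_{i'}$ contributes the two vectors $\omega_i\otimes\omega'_{\pm i'}$, and so the factor $Q_i^2$. The other pairs are symmetric. A Tate twist by $s$ multiplies the periods by $(2\pi i)^{2nn's}$.
\end{proof}

\section{Eisenstein classes of Klingen type}\label{Eis}

We fix $j$ until the end of section \ref{restr}, and put
\[
a:=a_j,\quad c:=j-1,\quad k:=a+p/2,\quad E:=E_j,\quad r:=n+1,
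\]
\[
\kappa:=a-r-\tfrac12,\quad\kappa':=a+r+\tfrac12,\quad m:=\kappa-r-n+j,\quad m':=\kappa'+r-n+j .
\]
Thus $\kappa$ and $\kappa'$ are the parameters of the forms $f,f'$ of Theorem \ref{C}. Let $(\alpha_1,\dots,\alpha_{n-1})$ be the highest weight of $E$, and set $\alpha_0:=\infty$ and $\alpha_n:=0$. Condition \eqref{reg} gives $\alpha_{c+1}\leq m<m'\leq\alpha_c$.

\subsection{Closed forms on the cone}
Let $T\in\Omega$ be rational. Its orthogonal complement $W$ in $V_0$ is positive definite of dimension $2n-2$. Put $V':=V\perp\Q v$ with $(v,v)=-(T,T)$. We use primes for the objects $G',X',V_0',\Omega',\cE'$ attached to $V'$. The vector $\ell:=T+v$ is isotropic. The stabilizer $P'$ of the plane spanned by $e$ and $\ell$ has Levi factor $\GL_2\times\SO(W)$, and it contains a Jacobi group.

After scaling by a real algebraic number we may assume $(v,v)=1$. Put $\ell^*:=(v-T)/2$. For $u\in W(\R)$ define $\mathbf n(u)\in\SO(V_0')$ by
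\[
\ell\mapsto\ell,\qquad w\mapsto w+(u,w)\ell\quad(w\in W),\qquad\ell^*\mapsto\ell^*-u-\tfrac12|u|^2\ell .
\]
Each $y\in\Omega'$ is uniquely of the form $t\,\mathbf n(u)(\frac12h^2\ell-\ell^*)$ with $t,h>0$. Then $q(y)=t^2h^2$, and $t$ is the imaginary part of $\tau:=-(\ell,z)$. The pair $(u,h)$ gives upper half space coordinates on the hyperbolic space $\Omega'/\R_{>0}$. The subcone $\Omega$ is the locus $|u|^2+h^2=1$. On it, the vector $v_u:=\mathbf n(-u)v$ satisfies
\begin{equation}\label{vu}
(\ell,v_u)=1,\qquad(\ell^*,v_u)=h^2/2,\qquad(w,v_u)=(w,u)\quad(w\in W).
\end{equation}

Choose a basis $w_1,\dots,w_{n-1}$ of a maximal isotropic subspace of $W(\Qb)$ such that the conjugates $\bar w_i$ form the dual basis. Put $u_i:=(w_i,u)$. Consider the dual sequences
\begin{align*}
(e_1,\dots,e_n)&:=(w_1,\dots,w_c,\ell,w_{c+1},\dots,w_{n-1}),\\
(e_1^*,\dots,e_n^*)&:=(\bar w_1,\dots,\bar w_c,\ell^*,\bar w_{c+1},\dots,\bar w_{n-1}),
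\end{align*}
and put $F_i:=e_1\wedge\dots\wedge e_i$ and $F_i^*:=e_1^*\wedge\dots\wedge e_i^*$.

For an integer $\mu$ with $\alpha_{c+1}\leq\mu\leq\alpha_c$ define a weight $\beta$ as follows. Put $\beta_{c+1}:=\mu$, and $\beta_{i+1}:=\alpha_i$ for $1\leq i\leq n$ with $i\neq c$. If $c\geq1$, put $\beta_1:=\alpha_1+7$. Let
\[
F(\mu):=\bigotimes_{i=1}^nF_i^{\otimes(\beta_i-\beta_{i+1})},
\]
and define $F^*(\mu)$ in the same way. These tensors generate an irreducible representation $E'_\mu$ of $\SO(V_0')$ and its dual.

Both representations map $\SO(V_0)$-equivariantly to $E$. Contract $\beta_i-\alpha_i$ of the factors of degree $i$ with $v$, project the other $\alpha_i-\beta_{i+1}$ orthogonally to $\bigwedge^iV_0$, and take the Cartan component. We call this map $\pr$. It is non-zero, because a Cartan product of non-zero vectors is non-zero.

On $\Omega'$ define forms of degrees $c$ and $p-1-c$ by
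\[
\xi_\mu:=\bigwedge_{i\leq c}du_i\otimes\mathbf n(u)F(\mu),\qquad
\xi^*_\mu:=\bigwedge_{i>c}du_i\wedge\bigwedge_{i}d\bar u_i\otimes\mathbf n(u)F^*(\mu).
\]
The Lie algebra $\mathfrak n\cong W$ of the group $\{\mathbf n(u)\}$ acts on both representations. Every $w_i$, and every $\bar w_i$ with $i>c$, kills $F(\mu)$. Every $\bar w_i$ with $i\leq c$ kills $F^*(\mu)$. So both forms are closed; they are Kostant's cocycles for $\mathfrak n$. The norms of $du_i$, $\ell$ and $\mathbf n(u)\ell^*$ are constant multiples of $h$, $h^{-1}$ and $h$. Hence, up to constants,
\begin{equation}\label{size}
|\xi_\mu|=h^{c-\mu},\qquad|\xi^*_\mu|=h^{p-1-c+\mu}.
\end{equation}

Under $\SO(W)$, the form $\xi_\mu$ is a highest weight vector of weight
\[
(\beta_1+1,\dots,\beta_c+1,\beta_{c+2},\dots,\beta_n).
\]
It generates a representation $\sigma_\infty$ which is independent of $\mu$, and $\xi^*_\mu$ is a lowest weight vector of $\sigma_\infty^\vee$. The infinitesimal character of $\sigma_\infty$ consists of the integers
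\begin{equation}\label{sigma}
a_i-\tfrac12\quad(i\neq j-1,j),\qquad\text{together with }a_1+\tfrac{15}2\text{ if }j>1 .
\end{equation}

\subsection{The Eisenstein series}
Taking the part of type $(0,\bullet)$ turns a closed form on $\Omega'$ into a $\bar\partial$-closed form on the tube. We use the same symbol for both. Consider
\begin{equation}\label{seeds}
f(\tau)\,\xi_m\qquad\text{and}\qquad\overline{f'(\tau)}\,t^{2\kappa'}\frac{dt}t\wedge\xi^*_{m'},
\end{equation}
with values in $\cE'(k,E'_m)$ and $\cE'(p-k,E_{m'}'^{\,\vee})$. These forms are $\bar\partial$-closed and invariant under the unipotent radical of $P'$.

Under $\mathrm{SL}_2(\R)\subset P'(\R)$, the frame of $\mathcal L$ and the vector $\ell$ have weight $1$, while $\mathbf n(u)\ell^*$ and $(du)^{0,1}$ have weight $-1$. The identities
\[
k+m-c=2\kappa+1,\qquad k+m'-c+1=2\kappa'+1
\]
show that the weights of $f$ and $f'$ are the correct ones. By \eqref{size}, the norms of the forms \eqref{seeds} are constant multiples of
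\begin{equation}\label{norms}
|f|\,t^{\kappa+1/2}(th^2)^{r+p/2}\qquad\text{and}\qquad|f'|\,t^{\kappa'+1/2}(th^2)^{r+p/2}.
\end{equation}
Here $th^2$ is the absolute value of the determinant on $\GL_2$, and the modulus character of $P'$ is $|\det|^p$.

Let $\sigma$ be an automorphic representation of $\SO(W)(\A)$ with archimedean component $\sigma_\infty$, realized in a space of algebraic modular forms defined over $\Qb$. The forms \eqref{seeds} are the archimedean data for the representations induced from $f|\det|^r\otimes\sigma$ and from $\bar f'|\det|^r\otimes\bar\sigma$. Finite sections $\Phi$ and $\Phi'$ of these representations give Eisenstein series $\mathbf E(\Phi)$ and $\mathbf E^*(\Phi')$. They converge absolutely because $r>p/2$. They are $\bar\partial$-closed forms of degrees $c$ and $p-c$. The finite sections have a $\Qb$-structure, coming from algebraic Fourier coefficients on $\GL_2$ and algebraic values on $\SO(W)$.

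\begin{prop}\label{eisalg}
If $\Phi$ and $\Phi'$ are algebraic, then so are the coherent cohomology classes of $\mathbf E(\Phi)$ and $\cN(f')^{-1}\mathbf E^*(\Phi')$.
\end{prop}

\begin{proof}
We use two results of Harris and Zucker \cite[\S\S3--5]{HZ}. First, the restriction of a coherent class to the toroidal stratum of a maximal parabolic is given by the constant term. Second, if a cuspidal class on that stratum is defined over $\Qb$ and its Eisenstein series is absolutely convergent, then the Eisenstein class is defined over $\Qb$. It remains to check the normalization of our boundary classes.

The open stratum of $P'$ is an abelian scheme over a modular curve. It is isogenous to the tensor product of the universal elliptic curve $\C/(2\pi\Z+\tau\Z)$ with a lattice in $W$. On this elliptic curve $(du)^{0,1}$ is algebraic, being Serre dual up to sign to the canonical differential $i\,dz$ of the Tate curve. The forms $\xi_m$ and $\xi^*_{m'}$ are polynomials in $u$ and $du$ with algebraic coefficients, in frames which are algebraic at the cusp. They embed the bundles of modular forms of weights $2\kappa+1$ and $1-2\kappa'$ in the higher direct images on the modular curve. Evaluation on the Tate curve therefore shows that these embeddings are defined over $\Qb$.

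The first boundary class is thus algebraic by the $q$-expansion principle. The second comes from the class $\overline{f'}\,t^{2\kappa'-1}d\bar\tau$ in $H^1$ of the modular curve. Recall that $\tau$ is $2\pi$ times the usual variable. So the Serre pairing of this class with an algebraic cusp form $g$ is an algebraic multiple of $\pi^{2\kappa'}$ times the Petersson product of $g$ and $f'$. This lies in $\Qb\,\cN(f')$. The same holds for every algebraic vector in the representation of $f'$.
\end{proof}

\section{The archimedean integrals}\label{arch}

In this section $G$, $G'$, $N$ and $\SO(W)$ denote the real groups. Let $\psi_T$ be the character $x\mapsto e^{-i(T,x)}$ of $N$. A \emph{Bessel functional} is a continuous map $\Pi_{\infty,j}\to\psi_T\otimes\sigma_\infty$ on smooth vectors which is equivariant for $N\rtimes\SO(W)$. By \cite{JSZ} it is unique up to a scalar. If it exists, its values on the minimal $K$-type give harmonic forms on the tube. These forms span a copy of $\sigma_\infty$. Write its highest weight vector as $e^{i\tau}\eta$, where $\eta$ is an $E$-valued $c$-form on $\Omega$.

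Let $\xi$ and $\xi^*$ be the restrictions of $\pr\,\xi_m$ and $\pr\,\xi^*_{m'}$ to $\Omega$. Put
\begin{align*}
I(\delta)&:=\int_\Omega\langle\eta,\xi\rangle\,(th^2)^\delta e^{-2t}q^{a-p/2}\,dy,\\
I^*(\delta)&:=\int_\Omega(th^2)^\delta\,\eta\wedge e^{-2t}t^{2\kappa'}\frac{dt}t\wedge\xi^* .
\end{align*}

\begin{thm}\label{local}
A non-zero Bessel functional exists. The integrals $I(\delta)$ and $I^*(\delta)$ are holomorphic near the half plane $\mathrm{Re}\,\delta\geq0$. Their values at $\delta=0$ are non-zero, and $I(0)\sim I^*(0)$.
\end{thm}

We prove the non-vanishing first and the algebraicity afterwards.

\subsection{Non-vanishing}
\begin{lem}\label{positive}
For $m<\mu\leq\alpha_c$, the number $J(\mu):=\int_{|u|<1}\pr\,\xi_m\wedge\pr\,\xi^*_\mu$ is non-zero.
\end{lem}

\begin{proof}
Suppose first that $c=0$ or $\mu=\alpha_c$. Then $\pr\,\xi_\mu^*$ involves only contractions. The contractions of an isotropic flag of $V_0'$ with $v$ belong to a single isotropic flag of $V_0$. So their tensor product already lies in the Cartan component. The pairing in $E$ can therefore be computed factor by factor.

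Write $\iota$ for contraction with $v_u$. The factors of positive degree are
\[
\langle\iota F_{i+1},\iota F^*_{i+1}\rangle=\sum_{i'\leq i+1}(e_{i'},v_u)(e^*_{i'},v_u)\qquad\text{and}\qquad\langle F_c,\iota F^*_{c+1}\rangle=(-1)^c(\ell^*,v_u).
\]
By \eqref{vu}, each summand on the left is some $|u_{i'}|^2$ or is $h^2/2$, and the factor on the right is $(-1)^ch^2/2$. The factors of degree zero give a power of $|u_1|^2$ if $c\geq1$, and a power of $h^2/2$ if $c=0$. So the integrand is a non-zero constant times a function which is positive almost everywhere. Hence $J(\mu)\neq0$.

It now suffices to show that $J(\mu)$ is a multiple of $J(\mu-1)$ when $\mu-1>m$. The form $\xi^*_\mu\otimes\ell$ is an $\mathfrak n$-cocycle with values in $E_\mu'^{\,\vee}\otimes V_0'$. It transforms like $\xi^*_{\mu-1}$ under the Levi factor $\GL_1\times\SO(W)$. By Kostant's theorem this type occurs in the $\mathfrak n$-cohomology of only one irreducible representation, namely $E_{\mu-1}'^{\,\vee}$, and there it occurs once. Hence
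\[
\xi^*_\mu\otimes\ell=A(\xi^*_{\mu-1})+d\theta,
\]
where $A$ is an equivariant map, possibly zero, and $\theta$ is a cochain of the same type. In particular $|\theta|\ll h^{p-2-c+\mu}$.

Apply $\pr\otimes(\,\cdot\,,v)$. The left side becomes $\pr\,\xi^*_\mu$. By multiplicity one for branching, the first term on the right becomes a multiple of $\pr\,\xi^*_{\mu-1}$. The term $d\theta$ contributes nothing to $J(\mu)$, by Stokes' theorem. Indeed $|\xi_m||\theta|\ll h^{p-2+\mu-m}$, while the sphere at height $h$ has hyperbolic volume $O(h^{2-p})$.
\end{proof}

Consider $E$-valued forms on $\Omega$ which are square integrable for $e^{-2t}q^{a-p/2}dy$. Under multiplication by $e^{i\tau}$, their de Rham complex is the $L^2$ Dolbeault complex of forms on the tube with character $\psi_T$. Let $\zeta$ be the $c$-form whose inner product with any $\eta$ is the integral defining $I^*(0)$. Then $\xi$ is closed and $\zeta$ is coclosed.

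By \eqref{size}, the squared norms of $\xi$ and $\zeta$ are bounded by multiples of
\[
\int_0^\infty e^{-2t}t^{b}\,\frac{dt}t\int_0^1h^{4r+2}\,\frac{dh}h,
\]
with $b=2a$ and $b=4\kappa'-2a$ respectively. So both forms are square integrable. They remain so after multiplication by $(th^2)^\delta$ for $\mathrm{Re}\,\delta>-1$.

Let $H$ be the harmonic projection. The Kodaira decomposition and Lemma \ref{positive} give
\[
(H\xi,H\zeta)=(\xi,\zeta)=\pm2^{-2\kappa'}\Gamma(2\kappa')\,J(m')\neq0 .
\]
The harmonic forms generate a subrepresentation of $L^2(N\backslash G^0,\psi_T)$. Its irreducible constituents have $\bar\partial$-cohomology in $\cE_j$, so by section \ref{motives} it is a multiple of one constituent of $\Pi_{\infty,j}|_{G^0}$. Evaluation at the identity now gives a non-zero Bessel functional. By uniqueness, $H\xi$ and $H\zeta$ are both non-zero multiples of $\eta$. Thus $\eta$ is square integrable, and $I(0)=(\eta,H\xi)$ and $I^*(0)=(\eta,H\zeta)$ are non-zero. Holomorphy follows from the Cauchy-Schwarz inequality.

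\subsection{Invariant forms on principal series}
Let $K\subset K'$ be the maximal compact subgroups of $G\subset G'$ attached to the point $iT$. The minimal parabolics of $G'$ and $G$ have Levi factors $\GL_1^2\times\SO(W)$ and $\GL_1^2\times\SO(p-2)$. Fix sign characters on the four factors $\GL_1$. Fix also an irreducible representation $\varrho$ of $\SO(p-2)$ which occurs in $\sigma_\infty^\vee$.

For $\lambda=(s_1,s_2,\nu_1,\nu_2)\in\C^4$ we obtain smooth principal series $\mathcal I'=\mathcal I'(s_1,s_2,\sigma_\infty)$ and $\mathcal I=\mathcal I(\nu_1,\nu_2,\varrho)$. We realize them on $K'$ and $K$. A vector is algebraic if it is a regular function defined over $\Qb$.

Call a meromorphic family of bilinear forms on $\mathcal I'\times\mathcal I$ \emph{rational} if any two of its values on algebraic vectors are linearly dependent over $\Qb(\lambda)$. This property survives analytic continuation. For holomorphic families it also survives restriction to an affine hyperplane defined over $\Qb$: one clears denominators in a relation and divides by the highest possible power of the equation of the hyperplane.

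\begin{lem}\label{rational}
Every holomorphic family $Z$ of continuous $G$-invariant forms on $\mathcal I'\times\mathcal I$, defined on a connected open subset of $\C^4$, is rational.
\end{lem}

\begin{proof}
\emph{The spherical case.} We first treat spherical principal series. Write $\g'=\mathfrak k'\oplus\mathfrak p'$. An element of $\mathfrak p'$ consists of a $p\times2$ matrix, with Gram matrix $A$, and a row vector $b$. Since $p\geq3$, the $K$-invariant polynomials on $\mathfrak p'$ are the $\mathrm O(2)$-invariant polynomials in $(A,b)$. These are generated by $\mathrm{tr}\,A$, $\mathrm{tr}\,A^2$, $b\,{}^tb$ and $bA\,{}^tb$. Equivalently, they are generated by
\[
\mathrm{tr}\,A^i\qquad\text{and}\qquad\mathrm{tr}\,(A+{}^tb\,b)^i\qquad(i=1,2).
\]
These four polynomials are symbols of elements of the centres $\mathcal Z(\g)$ and $\mathcal Z(\g')$. Induction on the degree gives, over $\Qb$,
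\[
U(\g')^K\subset\mathcal Z(\g)\,\mathcal Z(\g')+U(\g')\mathfrak k' .
\]

Let $\phi_0',\phi_0$ be the spherical vectors, and let $Y'\in U(\g')$ and $Y\in U(\g)$ be algebraic. In $Z(Y'\phi_0',Y\phi_0)$ we move $Y$ to the first argument and average over $K$. By the inclusion above, the result lies in $\Qb[\lambda]\,Z(\phi_0',\phi_0)$. For generic $\lambda$ the spherical vectors are cyclic. Hence every value on algebraic vectors lies in $\Qb(\lambda)Z(\phi_0',\phi_0)$. This argument applies to meromorphic families as well.

\emph{A spherical family of full support.} Let $R'$ and $R$ be irreducible finite-dimensional representations of $G'$ and $G$ with a non-zero $G$-invariant pairing. By the branching law, we may let the first two entries of their highest weights be
\[
(\mu_1',\mu_1,\mu_2',\mu_2)=(1,0,0,0),\ (1,1,0,0),\ (1,1,1,0),\ (1,1,1,1),
\]
and all other entries zero. With highest weight vectors $x'$ and $x$, we get four non-zero polynomials $\Delta_i(g',g):=\langle g'^{-1}x',g^{-1}x\rangle$. They are invariant under right translation by $G$.

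For suitable affine linear functions $\lambda_i$ of $\lambda$, the product $\prod_i|\Delta_i|^{\lambda_i}$ is the kernel of an invariant form $Z_0$ on the spherical principal series. It converges for $\mathrm{Re}\,\lambda_i\geq0$. It continues meromorphically as a distribution, by the theorem of Atiyah and Bernstein-Gelfand on complex powers. Away from the zeros of the $\Delta_i$ it is a nowhere vanishing smooth function.

\emph{The general case.} Choose $R'$ and $R$ with highest weights $(\mu_1',\mu_2',\sigma_\infty)$ and $(\mu_1,\mu_2,\varrho)$. Here $\mu_1'\geq\mu_1\geq\mu_2'\geq\mu_2$ are large, with parities given by the four sign characters. The branching law provides a non-zero invariant pairing over $\Qb$. We identify $\sigma_\infty$ and $\varrho$ with the subspaces of $R'$ and $R$ fixed by the unipotent radicals of the minimal parabolics.

For $\phi'\in\mathcal I'$ and $\phi\in\mathcal I$, the function
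\[
(g',g)\longmapsto\langle g'^{-1}\phi'(g'),\,g^{-1}\phi(g)\rangle
\]
lies in a product of spherical principal series, with $\lambda$ shifted by integers. It is algebraic if $\phi'$ and $\phi$ are. Applying $Z_0$ to it defines a rational meromorphic family $Z_1$ of continuous invariant forms on $\mathcal I'\times\mathcal I$. The kernel of $Z_1$ is that of $Z_0$ times a non-zero polynomial, so $Z_1\neq0$ for generic $\lambda$.

For generic $\lambda$ both principal series are irreducible. The space of continuous invariant forms then has dimension at most one \cite{SZ}. So $Z$ is generically a multiple of $Z_1$, and it is rational.
\end{proof}

\subsection{Algebraicity of the ratio}
Let $\Lambda$ be the complex conjugate of the Bessel functional. By Casselman's theorem, $\overline{\Pi}_{\infty,j}$ is a quotient of a principal series $\mathcal I(\nu^0,\varrho)$, and $\nu^0$ is rational because the infinitesimal character is. Regard $\mathcal I(\nu,\varrho)$ as induced from a principal series of $\GL_1\times\SO(V_0)$. Let $\Lambda_\nu$ be the Jacquet integral over $N$ with character $\bar\psi_T$, followed by projection to the $\SO(W)$-type $\sigma_\infty^\vee$. This type occurs at most once in the inducing representation.

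For large $\mathrm{Re}\,\nu_1$ the integral converges and is holomorphic in $\nu$. Gomez and Wallach \cite{GW} prove that, for a character with compact stabilizer, the Jacquet integrals are entire in $\nu_1$. They also prove that for each $\nu_1$ these integrals give all continuous functionals with that character. Hence $\varrho$ occurs in $\sigma_\infty^\vee$, and we may assume that $\Lambda$ pulls back to $\Lambda_{\nu^0}$. We fix an algebraic $K$-equivariant lift of the minimal $K$-type to $\mathcal I(\nu^0,\varrho)$.

For $\phi'\in\mathcal I'$ let $\Psi_{\phi'}:G'\to\sigma_\infty$ be its Jacquet integral along the unipotent subgroup of $\GL_2\subset P'$. Its restriction to $G$ transforms under $N\rtimes\SO(W)$ by $\psi_T\otimes\sigma_\infty$. Put
\[
Z(\phi',\phi):=\int_{N\backslash G}\langle\Psi_{\phi'}(g),\Lambda_\nu(g\phi)\rangle\,dg .
\]
The second factor has moderate growth. The first decreases rapidly as $t\to\infty$ and contains the factor $(th^2)^{(s_1+s_2)/2}$. So for large $\mathrm{Re}(s_1+s_2)$ we get a holomorphic family of continuous invariant forms, which is rational by Lemma \ref{rational}. We restrict it to $\nu_2=\nu_2^0$, continue to $\nu_1=\nu_1^0$, and then restrict to the line
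\[
(s_1,s_2)=(\delta-\tfrac12+a,\ \delta-\tfrac12-a).
\]
It remains to show that $\overline{I(\bar\delta)}$ and $\overline{I^*(\bar\delta)}$ are, up to a common constant, $\Qb$-linear combinations of values of this one family on algebraic vectors.

On this line, for suitable sign characters, $\mathcal I'$ contains the representation induced from $D_a|\det|^{\delta-1/2}\otimes\sigma_\infty$. Write $g\in G'^0$ as $\mathbf b\mathbf k$ by the Iwasawa decomposition, and let $\tau,t,h$ be the coordinates of $g\cdot iT$. The Whittaker functions in the holomorphic part of $D_a$ are $e^{i\tau}t^{a+1/2}L_i(t)$ for $i\geq0$. Here $L_i\in\Q[t]$ is a Laguerre polynomial of degree $i$, and the weight is $2a+1+2i$. Therefore, up to one constant, the functions
\begin{equation}\label{common}
e^{i\tau}t^{a+1/2}L_i(t)\,(th^2)^{\delta+(p-1)/2}\,\Theta(\mathbf k),
\end{equation}
extended by zero outside $G'^0$, are of the form $\Psi_{\phi'}$ with $\phi'$ algebraic. In this formula $\Theta$ is any algebraic $\sigma_\infty$-valued function on $K'^0$ which is equivariant for $\SO(W)$ and has left weight $2a+1+2i$ for $\SO(2)\subset\GL_2(\R)$.

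By the construction of the forms \eqref{seeds} and by \eqref{norms}, our two integrals are $\Qb$-linear combinations of integrals like $Z$, with $\Psi_{\phi'}$ replaced by
\[
e^{i\tau}t^{\kappa+1/2}(th^2)^{\delta+r+p/2}\,\Theta_1(\mathbf k)\qquad\text{and}\qquad e^{i\tau}t^{\kappa'+1/2}(th^2)^{\delta+r+p/2}\,\Theta_2(\mathbf k).
\]
Put $d:=2r+1$. The functions $\Theta_1$ and $\Theta_2$ are algebraic, of weights $2a+1-d$ and $2a+1+d$. The two expressions equal $e^{i\tau}t^{a+1/2}(th^2)^{\delta+(p-1)/2}$ times
\[
h^d\,\Theta_1\qquad\text{and}\qquad t^dh^d\,\Theta_2 .
\]

Let $\vartheta(\mathbf k):=(\mathbf kv,\ell\pm ie)$, with the sign chosen so that $\vartheta$ has weight $1$. If $g=\mathbf b\mathbf k$ lies in $G$, then $\mathbf kv=\mathbf b^{-1}v$. Since $(v,\mathbf be)=0$ and $(v,\mathbf b\ell)=h$, we get
\[
\vartheta=\bar\vartheta=h\qquad\text{on }G^0 .
\]
Write $t^d=\sum_{i=0}^dc_iL_i(t)$ with $c_i\in\Q$. On $G^0$ we then have
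\[
h^d\,\Theta_1=\vartheta^d\,\Theta_1,\qquad t^dh^d\,\Theta_2=\sum_{i=0}^dc_iL_i(t)\,\vartheta^i\bar\vartheta^{\,d-i}\,\Theta_2 .
\]
The function $\vartheta^d\Theta_1$ has weight $2a+1$, and $\vartheta^i\bar\vartheta^{\,d-i}\Theta_2$ has weight $2a+1+2i$. So both integrands come from functions of the form \eqref{common}.

It follows that $I(\delta)$ and $I^*(\delta)$ are linearly dependent over $\Qb(\delta)$. We continue the relation to $\delta=0$, where both are non-zero. This gives $I(0)\sim I^*(0)$ and completes the proof of Theorem \ref{local}.\qed

\section{Restriction of the Eisenstein classes}\label{restr}

We return to adelic notation. For $\varphi\in\Pi_{\infty,j}\otimes\Pi_f$ and rational $T$, let $\varphi_T$ be the Fourier coefficient along $N$. Its left translates under $\SO(W)(\A)$ give automorphic forms on that group, where $W=W_T$ is the complement of $T$. The group $B:=\R_{>0}\times\SO(V_0)(\R)^0$ acts transitively on $\Omega$, with stabilizers $\SO(W_T)(\R)$. We use it to transport the type $\sigma_\infty$ to every $T\in\Omega$.

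\subsection{A non-zero Fourier coefficient}
The following argument is in the style of Howe's work on the rank of automorphic forms.

\begin{lem}\label{fourier}
There are a rational $T\in\Omega$ and an automorphic representation $\sigma$ of $\SO(W_T)(\A)$ with archimedean component $\sigma_\infty$ such that some $\varphi_T$ has non-zero projection to $\sigma$.
\end{lem}

\begin{proof}
Let $F\in C_c^\infty(\Omega\times B)$ be such that each $F(T,\cdot)$ is of type dual to $\sigma_\infty$ under left translation by $\SO(W_T)(\R)$. Put
\[
\check F(x,b):=\int_\Omega F(T,b)\,\overline{\psi_T(x)}\,dT .
\]
This function on $N(\R)B$ is Schwartz in $x$ and compactly supported in $b$. So it acts on the smooth vectors of $\Pi_{\infty,j}$, by an operator which we call $\mathcal F$. Let $\Lambda$ be any continuous functional with character $\psi_T$. For suitable measures, Fourier inversion gives
\begin{equation}\label{inversion}
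\Lambda(\mathcal F\phi)=\int_BF(T,b)\,\Lambda(b\phi)\,db .
\end{equation}
This vanishes if $T\notin\Omega$. It also vanishes if $\Lambda$ has no component of type $\sigma_\infty$.

By Theorem \ref{local} a Bessel functional exists. So we can choose $F$ and $\phi$ such that \eqref{inversion} is non-zero for it. Hence $\mathcal F\varphi\neq0$ for some cusp form $\varphi$. If the lemma were false, \eqref{inversion} would show that every Fourier coefficient of $\mathcal F\varphi$ vanishes on $G(\A_f)$. Then $\mathcal F\varphi$ would vanish on $G(\Q)G(\A_f)$, which is dense in $G(\A)$. This is a contradiction.
\end{proof}

We fix such $T$ and $\sigma$. The isotypic space of $\sigma$ is spanned by copies defined over $\Qb$, so we may assume that $\sigma$ is one of them.

\subsection{The main identity}
We recall the integral of \cite{GPR}; see \cite[\S4]{JZ} for arbitrary quadratic spaces. Take an Eisenstein series on $G'$ induced from $g|\det|^s\otimes\sigma^\vee$, where $g$ is cuspidal on $\GL_2$. For large $\mathrm{Re}\,s$, its integral against $\varphi$ over $G(\Q)\backslash G(\A)$ equals
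\begin{equation}\label{unfold}
\int_{N(\A)\SO(W)(\Q)\backslash G(\A)}\varphi_T(x)\,\Psi(x)\,dx,
\end{equation}
where $\Psi$ is the Whittaker coefficient of the section along $\GL_2$. This integral is Eulerian. Let $S$ be a sufficiently large finite set of primes. For normalized unramified data, the product of the local factors at the primes outside $S$ is
\[
R^S(s,g):=\frac{L^S(s+\frac12,\Sigma\times g)}{L^S(s+1,\sigma\times g)\,L^S(2s+1,\omega_g)},
\]
where $\omega_g$ is the central character of $g$.

\begin{prop}\label{identity}
For newforms $f,f'$ with parameters $\kappa,\kappa'$, we have
\[
Q_j\sim\cN(f')\,\frac{R^S(r,f)}{R^S(r,f')} .
\]
\end{prop}

\begin{proof}
Choose an algebraic harmonic form $\varphi$ whose $T$-th coefficient has non-zero projection to $\sigma$ at the identity of $G(\A_f)$. Choose $S$ so that all data are unramified outside $S$.

Let $v_0\in S$. The orbit of the plane $\langle e,\ell\rangle$ under $G(\Q_{v_0})$ is open in $P'\backslash G'$. Its stabilizer is $(\GL_1\times\SO(W))N$, which acts on the plane through a mirabolic subgroup of $\GL_2$. Every Kirillov model contains $C_c^\infty(\Q_{v_0}^\times)$. Hence every smooth $\sigma_{v_0}^\vee$-valued function on $G(\Q_{v_0})$ which is equivariant for $N\SO(W)$, and compactly supported modulo that group, is the restriction of a local $\Psi$. This holds for either of the two newforms. A $\Qb$-valued function comes from an algebraic section.

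We choose such a $\Qb$-valued function $\Psi_S$ whose integral against $\varphi_T$ over the places in $S$ is non-zero. We use this same $\Psi_S$ for the conjugate of $\Phi$ and for $\Phi'$. Outside $S$ we take the normalized spherical sections.

Now deform $r$ to $r+\delta$, keeping $\Psi_S$ fixed, and apply \eqref{unfold}. By uniqueness of the Bessel functional, the archimedean factors are $I(\delta)$ and $I^*(\delta)$. Both sides continue to $\delta=0$. We obtain
\begin{align*}
\bigl(\varphi,\pr\,\mathbf E(\Phi)|_X\bigr)&\sim C\,R^S(r,\bar f)\,I(0),\\
(2\pi i)^{-p}\int_X\varphi\wedge\pr\,\mathbf E^*(\Phi')|_X&\sim C\,R^S(r,\bar f')\,I^*(0),
\end{align*}
with the same constant $C\neq0$. The Euler products are absolutely convergent; for $\sigma$ this follows from the description of its transfer in section \ref{final}. So both expressions are non-zero by Theorem \ref{local}.

Restriction to $X$ and the map $\pr$ preserve algebraic classes. By Proposition \ref{eisalg}, \eqref{star} and Serre duality, the first left side is $\sim Q_j$ and the second is $\sim\cN(f')$. We divide, use $I(0)\sim I^*(0)$, and replace $f,f'$ by their conjugates.
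\end{proof}

\section{Twists by elliptic modular forms}\label{GL}

To remove $\sigma$ from Proposition \ref{identity} we must compare twists by newforms of different weights. This involves only general linear groups.

\begin{prop}\label{gap}
Let $\Xi$ be an isobaric sum of self-dual cuspidal representations of even rank. Let its parameters $b_1>\dots>b_d$ be all in $\Z$ or all in $\frac12+\Z$, with $b_i-b_{i+1}\geq7$ and $b_d\geq7$. There are non-zero numbers $P_0,\dots,P_d$ with the following property. Let $f$ be a newform whose parameter $\kappa$ satisfies one of the conditions
\begin{enumerate}
\item[(a)] $\kappa\in\Z$, $\kappa\geq4$, and $|\kappa-b_i|\geq3$ for all $i$;
\item[(b)] $\kappa\in b_1+\Z$, $\kappa\geq2$, and $|\kappa-b_i|\geq5$ for all $i$.
\end{enumerate}
Let $u$ be the number of $b_i$ exceeding $\kappa$. Then for critical $s\geq1$,
\[
L(s,\Xi\times f)\sim\pi^{2ds}P_u\,\cN(f)^{d-u}.
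\]
If $\Xi$ is cuspidal and $d\geq2$, then $P_0\sim1$.
\end{prop}

Before the proof we state the results that it uses. All representations in this list are isobaric sums of unitary cuspidal ones, and are cohomological up to twist.

\begin{enumerate}
\item[(R1)] (Harder and Raghuram \cite{HR}.) For two cuspidal representations of even ranks, the quotient of the completed Rankin-Selberg $L$-function at consecutive critical points is algebraic, provided the denominator is non-zero.
\item[(R2)] (Chen \cite[Theorem 1.2]{Ch}.) Suppose that $\Xi_\infty=\Xi^\circ_\infty$ has even rank and that $\Upsilon_\infty=\Upsilon^\circ_\infty$. Suppose that the parameters of $\Xi$ and $\Upsilon$, taken together, are at least $2$ and differ pairwise by at least $3$. Then for critical $s\geq1$,
\[
L(s,\Xi\times\Upsilon)\,L(s,\Xi^\circ\times\Upsilon^\circ)\sim L(s,\Xi\times\Upsilon^\circ)\,L(s,\Xi^\circ\times\Upsilon).
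\]
\item[(R3)] (Raghuram \cite{Ra} and Sun \cite{Sun}; for isobaric sums see \cite[\S1.2]{Ch} and the theorems described there.) Let $\Upsilon$ be cuspidal. Let $\Xi$ have rank one less, and be either cuspidal or a sum $\boxplus\,\Xi_i$ of cuspidal representations of even rank. Suppose the parameters interlace, and fix an odd quadratic character $\omega$. For critical $s\geq1$,
\[
L(s,\Upsilon\times\Xi)\,L(s,\Upsilon\times\Xi\otimes\omega)\sim C_\infty\,\mathbf p(\Upsilon)\,\mathbf p(\Xi).
\]
Here $C_\infty\neq0$ depends only on $s$ and the archimedean components. For a cuspidal representation, $\mathbf p$ is the product of the two Betti-Whittaker periods in even rank, and the square of the single period in odd rank. For a sum,
\[
\mathbf p(\Xi)=\prod_i\mathbf p(\Xi_i)\prod_{i<i'}L(1,\Xi_i\times\Xi_{i'}^\vee)^2 .
\]
\end{enumerate}
We also use the existence of cuspidal representations of odd rank with any prescribed distinct positive integral parameters \cite{BR}.

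\begin{proof}[Proof of Proposition \ref{gap}]
We say that $f$ lies in the $u$-th interval. Choose $\Xi^\circ=g_1\boxplus\dots\boxplus g_d$, where $g_i$ is a newform with parameter $b_i$. Put
\[
\rho(Y):=L(s,\Xi\times Y)/L(s,\Xi^\circ\times Y).
\]
By (R1), the class of $\rho(f)$ modulo $\Qb^\times$ is independent of the critical point $s\geq1$. By \eqref{shimura}, it suffices to show that this class depends only on $u$. For $Y$ of odd rank we take $s=1$ if $b_1\in\Z$, and $s=\frac32$ otherwise.

Choose $f_0,\dots,f_{d-1}$ of type (a), with $f_i$ in the $i$-th interval. Let $\Upsilon$ be cuspidal of rank $2d+1$ with the same parameters. Apply (R3) to $\Xi$ and to $\Xi^\circ$. Then use (R2) to replace $\Upsilon$ and $\Upsilon\otimes\omega$ by the sums of the $f_i$ with $1$ or $\omega$. We get
\begin{equation}\label{up}
\mathbf p(\Xi)/\mathbf p(\Xi^\circ)\sim\rho(1)\rho(\omega)\prod_{i=0}^{d-1}\rho(f_i)^2 .
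\end{equation}
Varying a single $f_i$ proves the claim for type (a) and $u<d$.

Next let $f$ be of type (b). Apply the same argument to $\Xi\boxplus f^\vee$ and $\Xi^\circ\boxplus f^\vee$, with an interlacing $\Upsilon$ of rank $2d+3$. We take its parameters to satisfy (a) and to be at distance at least $\frac32$ from $\kappa$, which (b) allows. The factors involving only $\Upsilon$ and $f$ are non-zero and cancel. The left side of \eqref{up} gains the factor $\rho(f)^2$. The right side gains $\rho(\tilde f)^2$, where $\tilde f$ is of type (a), lies in the same interval as $f$, and has parameter at least $\kappa+\frac32$. Thus $\rho(f)\sim\rho(\tilde f)$.

This settles $u<d$. For $u=d$, first take $\kappa=2$ or $\kappa=\frac52$. Then $\tilde f$ can be any form of type (a) in the last interval, so all of these have the same $\rho$. The claim for type (b) follows.

Finally let $\Xi$ be cuspidal. Choose an imaginary quadratic field $K$, a cyclic totally real field $F_0$ of degree $d$, and a unitary Hecke character $\chi$ of $F_0K$ whose automorphic induction has parameters $b_1,\dots,b_d$. This induction is cuspidal, and we now take it as $\Xi^\circ$. Relation \eqref{up} still holds. We can also apply (R3) with $\Xi$ or $\Xi^\circ$ as the larger representation and a cuspidal partner of rank $2d-1$. This gives \eqref{up} without the factor $\rho(f_0)^2$. Hence $\rho(f_0)\sim1$.

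Take $f_0$ to be induced from a character $\psi$ of $K$, with parameter $\kappa$. Then $L(s,\Xi^\circ\times f_0)$ is the product of the Hecke $L$-functions of $\chi\psi$ and $\chi^c\psi$ over $F_0K$. Both characters have the CM type induced from $K$, with exponents $2\kappa\pm2b_i$. Shimura's theorem on Hecke $L$-values and his period relations \cite[\S32]{Sh98} show that the product is $\sim\pi^{2ds}\Omega_K^{4d\kappa}$, where $\Omega_K$ depends only on $K$. The same formula with $d=1$, together with \eqref{shimura}, gives $\Omega_K^{4\kappa}\sim\cN(f_0)$. Hence $P_0\sim1$.
\end{proof}

\section{Algebraicity of special $L$-values}\label{final}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{C}]
By \cite{Ar,Shin}, the representation $\sigma$ has a weak transfer to $\GL_{2n-2}$ which is a sum of self-dual discrete representations. Its infinitesimal character consists of the numbers \eqref{sigma} and their negatives. These numbers are at least $7$ and differ by at least $7$. So all summands are cuspidal of even rank. By Clozel's purity lemma, the transfer has the numbers \eqref{sigma} as its parameters. Thus Proposition \ref{gap} applies to it.

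Both $f$ and $f'$ are of type (a). Exactly $n-j$ of the parameters \eqref{sigma} lie below $\kappa$, and the others lie above $\kappa'$. All are at distance at least $n+2$ from $\kappa$ and $\kappa'$, so $r+1=n+2$ is critical for both twists. Therefore
\[
\frac{L(r+1,\sigma\times f)}{L(r+1,\sigma\times f')}\sim\left(\frac{\cN(f)}{\cN(f')}\right)^{n-j}.
\]
The characters $\omega_f$ and $\omega_{f'}$ are odd, so both Dirichlet $L$-values at $2r+1$ are $\sim\pi^{2r+1}$. The Euler factors in $S$ are algebraic and non-zero at these points. Substituting in Proposition \ref{identity} gives the theorem.
\end{proof}

Now apply Proposition \ref{gap} to $\Sigma$. The forms $f$ and $f'$ of Theorem \ref{C} are of type (a), and lie in the intervals $j$ and $j-1$. So the theorem says that $Q_j\sim P_j/P_{j-1}$. Since $P_0\sim1$, every newform $g$ of type (a) or (b) in the $u$-th interval satisfies
\begin{equation}\label{twist}
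L(s,\Sigma\times g)\sim\pi^{2ns}\,Q_1\cdots Q_u\,\cN(g)^{n-u}\qquad(s\geq1\text{ critical}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
The critical values of $s=m-(p+p')/2$ are integers. By (R1) and the functional equation we may assume $s\geq1$.

If $\Sigma'$ is a newform $g$, then $Q_1'\sim\cN(g)$ by definition. In this case the claim follows from \eqref{twist} and Lemma \ref{periods}(2).

In general choose sums of newforms $\Sigma^\circ=\boxplus\,g_i$ and $\Sigma'^\circ=\boxplus\,g'_{i'}$ with the parameters of $\Sigma$ and $\Sigma'$. By (R2),
\[
L(s,\Sigma\times\Sigma')\sim\frac{\prod_{i'}L(s,\Sigma\times g'_{i'})\prod_iL(s,\Sigma'\times g_i)}{\prod_{i,i'}L(s,g_i\times g'_{i'})} .
\]
All twists in the numerator are of type (b), so we can insert \eqref{twist} and \eqref{shimura}. A pair with $a_i>a'_{i'}$ contributes
\[
\frac{\pi^{2s}Q_i\cdot\pi^{2s}\cN(g_i)}{\pi^{2s}\cN(g_i)}=\pi^{2s}Q_i .
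\]
Likewise a pair with $a_i<a'_{i'}$ contributes $\pi^{2s}Q'_{i'}$. The product is the period in Lemma \ref{periods}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The representation $\Sigma_K$ is cuspidal, regular algebraic and of symplectic type. We use the algebraicity theorem of Jiang, Liu, Sun and Tian for its Shalika period \cite{JLST}. After removing the Gamma factors, it provides one number $\Omega(\Sigma_K)\neq0$ such that
\[
L(s,\Sigma_K\otimes\psi)\in\Qb\cdot\pi^{2ns}\,\Omega(\Sigma_K).
\]
This holds for every unitary Hecke character $\psi$ of infinity type $(z/\bar z)^\kappa$ with $\kappa\in\Z$, and every $s\in\frac12+\Z$ with $|s-\frac12|+|\kappa|<a_n$.

Take first $\kappa=4$ and $s=\frac32$. The newform induced from $\psi$ is of type (a) and lies in the last interval. So \eqref{twist} gives
\[
\Omega(\Sigma_K)\sim Q_1\cdots Q_n .
\]
Now take $\psi=\chi$, so that $\kappa=0$. The range of $s$ is then the whole critical range, and Lemma \ref{periods}(1) completes the proof.
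\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem{BR} C. Bhagwat and A. Raghuram, \emph{Endoscopy and the cohomology of $\GL(n)$}, Bull. Iranian Math. Soc. 43 (2017).
\bibitem{BM} T. Bouganis and J. Marzec, \emph{On the standard $L$-function attached to Siegel-Jacobi modular forms of higher index}, arXiv preprint, 2017.
\bibitem{Ch} S.-Y. Chen, \emph{Algebraicity of ratios of Rankin-Selberg $L$-functions and applications to Deligne's conjecture}, arXiv:2205.15382.
\bibitem{De} P. Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. 33, Part 2, 1979.
\bibitem{FM} M. Furusawa and K. Morimoto, \emph{On special values of certain $L$-functions}, Amer. J. Math. 136 (2014).
\bibitem{GI} W. T. Gan and A. Ichino, \emph{The Shimura-Waldspurger correspondence for $\mathrm{Mp}_{2n}$}, Ann. of Math. 188 (2018).
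\bibitem{GPR} D. Ginzburg, I. Piatetski-Shapiro and S. Rallis, \emph{$L$ functions for the orthogonal group}, Mem. Amer. Math. Soc. 128 (1997).
\bibitem{GW} R. Gomez and N. Wallach, \emph{Bessel models for general admissible induced representations: the compact stabilizer case}, arXiv:1011.6621.
\bibitem{GHL} H. Grobner, M. Harris and J. Lin, \emph{Factorization of periods, construction of automorphic motives and Deligne's conjecture over CM-fields}, arXiv:2509.02303; see also arXiv:1802.02958.
\bibitem{HR} G. Harder and A. Raghuram, \emph{Eisenstein cohomology for $\GL_N$ and the special values of Rankin-Selberg $L$-functions}, Ann. of Math. Stud. 203, 2020.
\bibitem{Ha86} M. Harris, \emph{Arithmetic vector bundles and automorphic forms on Shimura varieties II}, Compositio Math. 60 (1986).
\bibitem{Ha90} M. Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. 32 (1990).
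\bibitem{Ha94} M. Harris, \emph{Hodge-de Rham structures and periods of automorphic forms}, Proc. Sympos. Pure Math. 55, Part 2, 1994.
\bibitem{Ha97} M. Harris, \emph{$L$-functions and periods of polarized regular motives}, J. Reine Angew. Math. 483 (1997).
\bibitem{HZ} M. Harris and S. Zucker, \emph{Boundary cohomology of Shimura varieties I: coherent cohomology on toroidal compactifications}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem{Is} H. Ishimoto, \emph{The endoscopic classification of representations of non-quasi-split odd special orthogonal groups for generic parameters}, Int. Math. Res. Not. (2024).
\bibitem{Ja} F. Januszewski, \emph{The archimedean Ichino-Ikeda constant for $\mathrm U(n-1,1)\supset\mathrm U(n-2,1)$ and period relations of Grobner, Harris and Lin}, arXiv:2611.39944.
\bibitem{JLST} D. Jiang, D. Liu, B. Sun and F. Tian, \emph{On the Blasius-Deligne conjecture for the standard $L$-functions of symplectic type for $\GL_{2n}$}, arXiv preprint, 2025.
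\bibitem{JSZ} D. Jiang, B. Sun and C.-B. Zhu, \emph{Uniqueness of Bessel models: the archimedean case}, Geom. Funct. Anal. 20 (2010).
\bibitem{JZ} D. Jiang and L. Zhang, \emph{Arthur parameters and cuspidal automorphic modules of classical groups}, Ann. of Math. 191 (2020).
\bibitem{LLS} J.-S. Li, D. Liu and B. Sun, \emph{Period relations for Rankin-Selberg convolutions for $\GL(n)\times\GL(n-1)$}, Compos. Math. 160 (2024).
\bibitem{LPSZ} D. Loeffler, V. Pilloni, C. Skinner and S. L. Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\mathrm{GSp}_4$}, Duke Math. J. 170 (2021).
\bibitem{Ra} A. Raghuram, \emph{Critical values of Rankin-Selberg $L$-functions for $\GL_n\times\GL_{n-1}$ and the symmetric cube $L$-functions for $\GL_2$}, Forum Math. 28 (2016).
\bibitem{SR} S. Salamanca-Riba, \emph{On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case}, Duke Math. J. 96 (1999).
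\bibitem{Sh76} G. Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. 29 (1976); and \emph{On the periods of modular forms}, Math. Ann. 229 (1977).
\bibitem{Sh98} G. Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton Univ. Press, 1998.
\bibitem{Shin} S. W. Shin, \emph{Weak transfer from classical groups to general linear groups}, Essential Number Theory 3 (2024).
\bibitem{Su} J. Su, \emph{Coherent cohomology of Shimura varieties and automorphic forms}, arXiv preprint, 2018.
\bibitem{Sun} B. Sun, \emph{The nonvanishing hypothesis at infinity for Rankin-Selberg convolutions}, J. Amer. Math. Soc. 30 (2017).
\bibitem{SZ} B. Sun and C.-B. Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. 175 (2012).
\bibitem{Zhu} Y. Zhu, \emph{The stabilization of the Frobenius-Hecke traces on the intersection cohomology of orthogonal Shimura varieties}, arXiv:1801.09404.
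\end{thebibliography}

\end{document}
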